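\documentclass[twocolumn,amsmath,amssymb,aps,eqsecnum,prd]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.}\ }
\newcommand{\epf}{\hfill$\square$\medskip}
\begin{document}
\title{A Minimal and Stably Sufficient Data Product for LISA Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A LISA data product should serve every analyst, whichever time-delay
interferometry (TDI) variables that analyst prefers. We construct three
second-generation variables from which every second-generation variable can be
recovered by a filter whose gain is bounded uniformly in the frequency and in
the six light travel times. Their transfer matrix has full rank except where
every second-generation variable vanishes, so for LISA with unequal arms they
have no null frequency in band. The Michelson, hybrid Relay and PD4L triples
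all lack these properties. The new variables span four light travel times, and
we prove that neither their number nor their span can be reduced. If laser noise
must cancel for six independent rates of change of the delays, then four
variables are necessary and sufficient. We also bound the recovery error for a
flexing constellation.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The Laser Interferometer Space Antenna (LISA) will record the signals of massive
black holes, compact object captures and galactic binaries in six one-way phase
measurements dominated by laser noise. Analysts will mostly work with
time-delay interferometry (TDI) variables, the combinations of delayed
measurements in which that noise cancels \cite{AET}.

The Testbed for LISA Analysis \cite{TLA} built its Simulated LISA Data Product
on a short list of items that it regarded as necessary and sufficient: a set of
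observables such as TDI variables, their response, their noise, the ephemeris
and some metadata. It left the choice of observables open and gave no proof of
sufficiency. The choice does matter. The second-generation Michelson variables
\cite{TEA}, now standard, have zeros near multiples of $30$~mHz. There the noise
covariance becomes singular \cite{HLMP} and modeling errors are amplified
\cite{Burke}. This note gives a set of observables for which sufficiency can be
proved, at every frequency and for all arm lengths, and shows that the set is
minimal.

\section{Goals, Objectives, Strategies}

Our goal is a data product that can be converted to any other choice of
second-generation variables, with no frequencies excluded and no unbounded
amplification of errors.

Earlier work goes part of the way. For constant delays the TDI variables have
four generators, or six if the two directions along an arm are distinguished
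\cite{DNV,NV}. Any three independent variables carry the same information once
their singular frequencies are excluded \cite{VCT,HLMP}. Hartwig and Muratore
\cite{HM} asked for a minimal set of second-generation variables containing all
the information, and decomposed the known variables of up to 16 links. Wang
\cite{W1} inferred from examples that nulls at multiples of $1/L$ are
unavoidable, where $L$ is the light travel time along an arm. His PD4L triple
\cite{W2}, the closest earlier result, has only those nulls for equal arms and
spans a time $4L$. One can also work with all six raw measurements and
marginalize the laser noise numerically \cite{RW,VBBP,BWB}, but this gives up
having a few fixed combinations of short span.

We go beyond these results by providing
\begin{itemize}
\item Three explicit variables from which \emph{all} second-generation
variables, known or not, are recovered with uniformly bounded gain
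(Theorem~\ref{main});
\item Proofs that their nulls, number and span are minimal, which include a
proof of Wang's inference for equal arms (Theorem~\ref{limits});
\item The exact number of variables, four, needed under the stricter definition
of second generation (Theorem~\ref{strict}); and
\item A recovery theorem for time-dependent arms (Theorem~\ref{flex}).
\end{itemize}
The strategy is to express the transfer function of any second-generation
variable in terms of fifteen elementary ones, and then to find three variables
whose total power is exactly the total power of those fifteen.

\section{The Data Product and related variables}

\subsection{Introduction}

The phase measured at spacecraft $i$ in the light from spacecraft $j$ is
\begin{equation}
\eta_{ij}=D_{ij}\phi_j-\phi_i+h_{ij}.
\end{equation}
Here $\phi_i$ is laser noise, $h_{ij}$ contains the signal and the secondary
noises, and $D_{ij}\phi(t)=\phi(t-L_{ij}(t))$. We use the following terms.
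\begin{itemize}
\item A \emph{word} $w$ is a product of the $D_{ij}^{\pm1}$. It acts as
$w\phi(t)=\phi(t_w(t))$, with $t_{wy}=t_y\circ t_w$.
\item A \emph{variable} is a finite sum $V=\sum_k c_kw_k\eta_{e_k}$, with real
constants $c_k$, words $w_k$ and links $e_k$.
\item Its \emph{transfer function} $\hat V$ is obtained, as usual, by freezing
the delays and putting $D_{ij}=e^{-i\omega L_{ij}}$, with $\omega=2\pi f$. It is
a linear form in $\eta\in\mathbb C^6$. Its coefficients lie in the ring
$\mathcal P$ of real Laurent polynomials in six commuting $D_{ij}$.
\item Its \emph{span} is the length of the shortest interval containing all the
emission and reception times that it uses, when all delays equal $L$.
\end{itemize}

To define second generation, consider slowly varying delays
\begin{equation}
L_{ij}(t)=\lambda_{ij}(\epsilon t)+\epsilon\,\sigma_{ij}(\epsilon t),
\label{family}
\end{equation}
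where $\lambda_{ij}$ and $\sigma_{ij}$ are smooth, they and their derivatives
are bounded, and $\inf\lambda_{ij}>0$. The constellation also rotates slowly, so
its Sagnac delay is $O(\epsilon)$:
\begin{equation}
\lambda_{12}+\lambda_{23}+\lambda_{31}
\equiv\lambda_{21}+\lambda_{32}+\lambda_{13}.
\label{sagnac}
\end{equation}
A variable is \emph{second generation} if
\begin{itemize}
\item It cancels the $\phi_i$ exactly for any six constant delays; and
\item Its laser residual is $O(\epsilon^2)$ for every family (\ref{family})
obeying (\ref{sagnac}) and all smooth $\phi_i$ with bounded derivatives.
\end{itemize}
It is \emph{strict} if this remains true without (\ref{sagnac}).

Both notions are in use. The first covers the closed light paths of
\cite{Val,MVV,HM}. (Closure does not depend on clock settings, and under
(\ref{sagnac}) the clocks can be set so that $\lambda_{ij}=\lambda_{ji}$.) The
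second corresponds to the definition in \cite{TDM} and to the ``modified second
generation'' of \cite{PPW}.

We call a finite list $\mathbf V$ of variables \emph{stably sufficient} for a
class if, for each variable $V$ in the class, there is a constant $K$ such that
\begin{equation}
\hat V=R\,\hat{\mathbf V}\quad\text{with}\quad\|R\|\le K
\label{stable}
\end{equation}
at all frequencies and delays. The row vector $R$ may depend on the frequency
and the delays, but $K$ may not. Norms are Euclidean. An equivalent condition is
that $|\hat V|\le K\|\hat{\mathbf V}\|$ for every $\eta\in\mathbb C^6$.

This has a direct statistical meaning. Suppose that the stored channels carry an
extra floor of independent white Gaussian noise of power $\nu$. By applying $R$
and adding independent noise, an analyst can reproduce the distribution of $V$
with a floor $K^2\nu$. Anything that can be inferred from such data can
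therefore be inferred from the stored channels.

\subsection{Implementing the Data Product}

We ask four things of the stored observables:
\begin{itemize}
\item They should be second generation;
\item They should have a short span;
\item They should discard nothing but laser noise, wherever that is possible;
and
\item They should be stably sufficient.
\end{itemize}

We build them from light paths, as in geometric TDI \cite{Val}. Read $D_{ij}$ as
a step from spacecraft $i$ to $j$, and $D_{ij}^{-1}$ as a step from $j$ to $i$.
The stream $\eta[w]$ of a path $w$ is defined by the rules of the free
differential calculus \cite{Fox},
\begin{gather}
\eta[D_{ij}]=\eta_{ij},\qquad
\eta[D_{ij}^{-1}]=-D_{ij}^{-1}\eta_{ij},\nonumber\\
\eta[wy]=\eta[w]+w\,\eta[y].
\label{fox}
\end{gather}
The laser terms telescope. If $w$ is a \emph{loop}, i.e., a path from spacecraft
1 to itself, they sum to $(w-1)\phi_1$. We use four loops:
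\begin{align}
z_0&=D_{12}D_{32}^{-1}D_{31}D_{21}^{-1}D_{23}D_{13}^{-1},\nonumber\\
z_1&=D_{12}D_{23}D_{13}^{-1},\nonumber\\
z_2&=D_{12}D_{32}^{-1}D_{31},\nonumber\\
z_3&=D_{13}D_{32}D_{12}^{-1}.
\label{loops}
\end{align}
Let $\ell_a$ be the signed sum of the delays in $z_a$. Then $\ell_0$ is the
Sagnac delay, and $\ell_1,\ell_2,\ell_3$ are close to $L$ for LISA.

For loops $g$ and $z$ put
\begin{equation}
J(g,z)=\eta[z]-\eta[gzg^{-1}].
\end{equation}
The observables are $\mathbf N=(N_1,N_2,N_3)$, where
\begin{equation}
N_a=J(z_0,z_a)+\sum_{b=1}^3\big[J(z_b,z_a)+J(z_b^{-1},z_a)\big].
\label{Ndef}
\end{equation}
The terms with $b=a$ vanish, so $N_a$ is five times the stream of $z_a$ minus
the streams of five of its conjugates. Commutators of delays have been used to
construct TDI variables before \cite{DNV2,Qian,TDM}, and $J(z_0,z_a)$ is of the
symmetric Sagnac type studied in \cite{HM}. What is new is the particular sum
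(\ref{Ndef}).

In the frequency domain $z_a=e^{-i\omega\ell_a}$, and we write
\begin{equation}
x_a=1-z_a,\qquad \delta^2=\sum_{a=0}^3|x_a|^2 .
\end{equation}
A \emph{resonance} is a frequency at which $\delta=0$, so that all four
$f\ell_a$ are integers.

\begin{theorem}\label{main}
The triple $\mathbf N$ meets the four requirements:
\begin{itemize}
\item[(a)] Each $N_a$ is second generation;
\item[(b)] All three lie in a common interval of length $4L$;
\item[(c)] If $d(\eta)$ is the distance from $\eta\in\mathbb C^6$ to the
subspace of pure laser noise, then
\begin{equation}
\|\hat{\mathbf N}\|^2\ge\tfrac15\,\delta^2\min(1,\delta^2)\,d(\eta)^2 ,
\label{lower}
\end{equation}
so $\hat{\mathbf N}$ has rank three except at resonances; and
\item[(d)] $\mathbf N$ is stably sufficient for all second-generation variables.
\end{itemize}
\end{theorem}

\subsection{Verifying the Requirements}

\emph{Laser cancellation.} In a family (\ref{family}), induction on the length
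of a word gives
\begin{equation}
t_w(t)=t-\lambda_w(\epsilon t)-\epsilon\,m_w(\epsilon t)+O(\epsilon^2)
\end{equation}
uniformly in $t$. Here $\lambda_w$ is the signed sum of the $\lambda_{ij}$ in
$w$, and $m_{wy}=m_w+m_y-\lambda_w\lambda_y'$. Applying this rule to both sides
of $(gzg^{-1})g=gz$ gives
$m_{gzg^{-1}}-m_z=\lambda_z\lambda_g'-\lambda_g\lambda_z'$. The laser residual
of $J(g,z)$ is therefore
\begin{equation}
\epsilon\,(\lambda_z\lambda_g'-\lambda_g\lambda_z')\,\dot\phi_1(t_z(t))
+O(\epsilon^2),
\label{resid}
\end{equation}
and it is exactly zero for constant delays. The first-order term changes sign
when $g$ is replaced by $g^{-1}$. It vanishes for $g=z_0$, because
(\ref{sagnac}) says that $\lambda_{z_0}\equiv0$. This proves (a).

\emph{Span.} For equal arms, each loop in (\ref{loops}) visits only events that
precede its starting time by $0$, $L$ or $2L$. Each path in (\ref{Ndef}) is made
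of such loops, run forward or backward, with starting times delayed by $-L$, $0$
or $L$. All delays thus lie in $[-L,3L]$. This proves (b).

\emph{Coordinates.} We now freeze the delays. From (\ref{loops}),
\begin{align}
D_{23}&=z_1D_{13}/D_{12},& D_{31}&=z_2z_3/D_{13},\nonumber\\
D_{32}&=z_3D_{12}/D_{13},& D_{21}&=z_1z_2/(z_0D_{12}).
\label{coords}
\end{align}
Hence $\mathcal P$ is also the Laurent polynomial ring in
$z_0,\dots,z_3,D_{12},D_{13}$. The loop streams $u_a=\eta[z_a]$ are
\begin{align}
u_1&=\eta_{12}+D_{12}\eta_{23}-z_1\eta_{13},\nonumber\\
u_3&=\eta_{13}+D_{13}\eta_{32}-z_3\eta_{12},\nonumber\\
u_2&=\eta_{12}+D_{12}D_{32}^{-1}(\eta_{31}-\eta_{32}),\nonumber\\
u_0&=u_2+z_2D_{21}^{-1}(\eta_{23}-\eta_{21})-z_0\eta_{13}.
\label{us}
\end{align}
These can be solved in turn for $\eta_{23},\eta_{32},\eta_{31},\eta_{21}$.
So $u_0,\dots,u_3,\eta_{12},\eta_{13}$ are a basis for the linear forms over
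$\mathcal P$. The laser part of $u_a$ is $-x_a\phi_1$, while $\phi_2$ appears
only in $\eta_{12}$ and $\phi_3$ only in $\eta_{13}$. Every laser-free form is
therefore
\begin{equation}
\hat V=\sum_{a=0}^3p_au_a,\qquad \sum_{a=0}^3p_ax_a=0,
\label{free}
\end{equation}
with $p_a\in\mathcal P$. The simplest are
\begin{equation}
C_{ab}=x_au_b-x_bu_a .
\end{equation}
By (\ref{fox}), $\hat J(g,z)=(1-g)\eta[z]-(1-z)\eta[g]$. Thus
$\hat J(z_b,z_a)=C_{ba}$ and $\hat J(z_b^{-1},z_a)=-\bar z_bC_{ba}$, and
\begin{equation}
\hat N_a=C_{0a}+\sum_{b=1}^3\bar x_bC_{ba}.
\label{Nhat}
\end{equation}

Let $G_1,\dots,G_{15}$ denote the three forms $C_{0a}$ with $1\le a\le3$,
together with the twelve forms $x_cC_{ab}$ with $0\le c\le3$ and
$1\le a<b\le3$. The rest of the proof depends on two lemmas.

\begin{lemma}\label{power}
For all frequencies, delays and $\eta\in\mathbb C^6$,
\begin{equation}
\|\hat{\mathbf N}\|^2=\sum_{a=1}^3|C_{0a}|^2
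+\delta^2\!\!\sum_{1\le a<b\le3}\!\!|C_{ab}|^2=\sum_{k}|G_k|^2 .
\label{identity}
\end{equation}
\end{lemma}

\pf Put $\mathbf x=(x_1,x_2,x_3)$, $\mathbf u=(u_1,u_2,u_3)$ and
$r=\|\mathbf x\|^2$. By (\ref{Nhat}), $\hat{\mathbf N}=\mathbf e+\mathbf m$ with
\[
\mathbf e=x_0\mathbf u-u_0\mathbf x,\qquad
\mathbf m=r\mathbf u-(\mathbf x^\dagger\mathbf u)\,\mathbf x .
\]
Lagrange's identity gives
\[
\beta\equiv\sum_{1\le a<b\le3}|C_{ab}|^2
=r\|\mathbf u\|^2-|\mathbf x^\dagger\mathbf u|^2 .
\]
We have $\mathbf x^\dagger\mathbf m=0$ and $\mathbf u^\dagger\mathbf m=\beta$.
Hence $\|\mathbf m\|^2=r\beta$ and $\mathbf e^\dagger\mathbf m=\bar x_0\beta$,
and
\[
\|\hat{\mathbf N}\|^2=\|\mathbf e\|^2+(r+2\,\mathrm{Re}\,x_0)\,\beta .
\]
Since $|1-x_0|=1$, we have $2\,\mathrm{Re}\,x_0=|x_0|^2$. The coefficient of
$\beta$ is therefore $\delta^2$.\epf

\begin{lemma}\label{form}
If $V$ is second generation, then $\hat V=\sum_kg_kG_k$ with
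$g_k\in\mathcal P$. If $V$ is strict, then $\hat V$ is a combination over
$\mathcal P$ of the $x_cC_{ab}$ with $0\le a,b,c\le3$.
\end{lemma}

\pf Start from (\ref{free}). Setting $z_0=z_1=z_2=1$ in $\sum p_ax_a=0$ shows
that $p_3=\sum_{b<3}q_bx_b$ for some $q_b\in\mathcal P$. Subtracting
$\sum_{b<3}q_bC_{b3}$ removes $u_3$ from $\hat V$. Remove $u_2$ and $u_1$ in the
same way. What remains is a laser-free multiple of $u_0$, which is zero. So
\begin{equation}
\hat V=\sum_{0\le a<b\le3}q_{ab}C_{ab},\qquad q_{ab}\in\mathcal P .
\end{equation}
(This is the standard Koszul argument, and it agrees with the count of six
generators in \cite{NV}.) Let $\tau_{ab}(D_{12},D_{13})$ be the value of
$q_{ab}$ at $z_0=\dots=z_3=1$. If $\tau_{ab}=0$ then $q_{ab}$ is a combination
of the $x_c$. We must show that $\tau_{ab}=0$ for $a\ge1$, and for all $a$ if
$V$ is strict.

We test $V$ on a resonant laser tone. Choose constant delays $L_{ij}$ and a
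frequency $\omega\ne0$ at resonance. Let the delays drift according to
$\sigma_{ij}=0$ and $\lambda_{ij}(s)=L_{ij}+v_{ij}\chi(s)$, where $\chi$ is
small, $\chi(0)=0$ and $\chi'(0)=1$. Let $v_a$ be the signed sum of the $v_{ij}$
along $z_a$. By linearity we may use complex lasers. Take
\[
\phi_1=e^{i\omega t},\qquad \phi_j=e^{i\omega(t+L_{1j})}\quad(j=2,3).
\]
With frozen delays these give $\eta_{12}=\eta_{13}=0$ and $u_a=0$. Hence
$D_{ij}\phi_j=\phi_i$ on all six frozen links. With the drift, for bounded $t$,
\[
\eta_{ij}(t)=-i\omega\epsilon\,te^{i\omega t}\xi_{ij}+O(\epsilon^2),\qquad
\xi_{ij}=v_{ij}\phi_i(0).
\]
These measurements are already $O(\epsilon)$, so freezing the delays in $V$
changes its output only by $O(\epsilon^2)$.

The frozen variable maps $te^{i\omega t}\xi$ to
$-i(\partial_\omega\hat V)(\xi)$ at $t=0$. At resonance $x_a=0$ and
$\partial_\omega x_a=i\ell_a$. Also $u_a(\xi)=v_a$, because every path $w$ from
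spacecraft 1 to spacecraft $i$ has $w\phi_i=\phi_1$. The laser residual at $t=0$
is therefore
\begin{equation}
-i\omega\epsilon\sum_{a<b}\tau_{ab}(\ell_av_b-\ell_bv_a)+O(\epsilon^2),
\label{test}
\end{equation}
and the sum must vanish for every admissible test.

By (\ref{coords}) we may choose $L_{12}$, $L_{13}$, the $\ell_a$ and the $v_a$
independently. Use units in which $\omega=2\pi$, and take a large integer $n$.
Any phases $D_{12},D_{13}$ are obtained with $L_{12},L_{13}\in[n,n+1)$. Choose
$\ell_1,\ell_2,\ell_3\in\{n,n+1\}$ and $\ell_0\in\{0,1\}$. This is a resonance,
and all six delays are $n+O(1)$ and so are positive. Condition (\ref{sagnac})
holds when $\ell_0=v_0=0$. The vectors $(\ell_a)$ and $(v_a)$ available to us
each span the subspace with zeroth component zero if (\ref{sagnac}) is imposed,
and span $\mathbb R^4$ if it is not. The bilinear form in (\ref{test}) vanishes
on that space. The corresponding $\tau_{ab}$ thus vanish for all phases, and so
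vanish as polynomials.\epf

\emph{Rank.} Let $u=(u_0,\dots,u_3)$ and $x=(x_0,\dots,x_3)$. Subtract pure laser
noise from $\eta$, choosing $\phi_1$ so that $u\perp x$, and then
$\phi_2,\phi_3$ so that $\eta_{12}=\eta_{13}=0$. This changes neither side of
(\ref{lower}). Equations (\ref{us}) now give $|\eta_{23}|=|u_1|$,
$|\eta_{32}|=|u_3|$, $|\eta_{31}|\le|u_2|+|u_3|$ and
$|\eta_{21}|\le|u_0|+|u_1|+|u_2|$. Hence
$d(\eta)^2\le\|\eta\|^2\le5\|u\|^2$. By Lagrange's identity
$\sum_{0\le a<b\le3}|C_{ab}|^2=\delta^2\|u\|^2$, and (\ref{lower}) follows from
Lemma~\ref{power}. For $\delta>0$ the kernel of $\hat{\mathbf N}$ is thus
exactly the three-dimensional laser subspace. This proves (c).

\emph{Stable sufficiency.} Write $\hat V=\sum g_kG_k$ by Lemma~\ref{form}, and
let $\|g_k\|_1$ be the sum of the absolute values of the coefficients of $g_k$.
The Cauchy--Schwarz inequality and Lemma~\ref{power} give
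\begin{equation}
|\hat V|\le K_V\|\hat{\mathbf N}\|,\qquad K_V^2=\sum_k\|g_k\|_1^2 .
\label{KV}
\end{equation}
This proves (d) and completes the proof of Theorem~\ref{main}.\epf

\section{Limits on Any Data Product: Nulls, Span and Number of Channels}

The triple $\mathbf N$ cannot be improved in any of three respects.

\begin{theorem}\label{limits}
Every second-generation variable has zero transfer function at every resonance.
A list of second-generation variables that is stably sufficient for that class
has at least three members, and at least two of them have span $4L$ or more.
\end{theorem}

\pf All the $G_k$ vanish when $x=0$, so Lemma~\ref{form} gives the first
statement. A stably sufficient list must reproduce $\mathbf N$. It therefore has
rank three away from resonances, and has at least three members.

Now take equal arms, with every $D_{ij}$ equal to $D$. Then $x_0=0$,
$x_1=x_2=x_3=1-D$, and $u_0$ is the constant form
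\[
\zeta=\eta_{12}+\eta_{23}+\eta_{31}-\eta_{21}-\eta_{32}-\eta_{13}.
\]
So $C_{0a}=-(1-D)\zeta$, and every other $G_k$ is divisible by $(1-D)^2$.
Suppose that $V$ has span less than $4L$. Its reception times then lie among
three consecutive multiples of $L$. After multiplication by a power of $D$,
$\hat V$ is a polynomial in $D$ of degree at most two. By Lemma~\ref{form} there
is a number $c$ such that $\hat V-c(1-D)\zeta$ is divisible by $(1-D)^2$. Hence
\[
\hat V=c(1-D)\zeta+(1-D)^2\sum c_{ij}\eta_{ij}
\]
with constant $c_{ij}$. The last sum is laser-free for all $D$, so
$\sum_jc_{ij}=0$ for each $i$ and $\sum_ic_{ij}=0$ for each $j$. This forces
$c_{12}=c_{23}=c_{31}=-c_{21}=-c_{32}=-c_{13}$. Thus all variables of span less
than $4L$ are multiples of $\zeta$, and together they have rank at most
one.\epf

For equal arms the resonances are the multiples of $1/L$, which proves Wang's
inference. For unequal arms the resonances move far out of band. The three
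round-trip factors $D_{ij}D_{ji}$ are monomials in the $z_a$ by (\ref{coords}).
At a resonance, $f$ times the difference of any two round-trip times is
therefore an integer. If the arms are within one percent of $8.3$~s and are not
all equal, there is no resonance between zero frequency and $3$~Hz.

The variables $N_a$ rely on the small Sagnac delay. If the stored variables must
themselves be strict, the answer changes. Define $\mathbf M=(M_0,\dots,M_3)$ by
\begin{equation}
M_a=\sum_{b=0}^3\big[J(z_b,z_a)+J(z_b^{-1},z_a)\big].
\end{equation}
The laser part of $M_a$ is $\sum_b[z_b^{-1},[z_b,z_a]]\phi_1$, which has the form
of the defining relations of the Yang--Mills algebra \cite{CD}.

\begin{theorem}\label{strict}
The four $M_a$ are strict and are stably sufficient for the strict variables.
No three strict variables are.

More precisely, for any three strict variables there are $c,\mu_0>0$ with the
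following property. Suppose that $|L_{ij}/L-1|\le\mu\le\mu_0$ for all links, and
that $(\ell_a)$ is not proportional to $(0,1,1,1)$. Then at some frequency below
$2/L$ no filter of norm less than $c/\mu$ recovers $\mathbf M$ from the three
variables.
\end{theorem}

When $L_{ij}=L_{ji}$, the condition on $(\ell_a)$ says only that the triangle is
not exactly equilateral.
\medskip

\pf The first-order terms (\ref{resid}) cancel in pairs without the use of
(\ref{sagnac}), so the $M_a$ are strict. We have
$\hat{\mathbf M}=\delta^2u-(x^\dagger u)x$, and hence
\begin{equation}
\|\hat{\mathbf M}\|^2=\delta^2\big(\delta^2\|u\|^2-|x^\dagger u|^2\big)
=\sum_{c,\,a<b}|x_cC_{ab}|^2 .
\label{Mnorm}
\end{equation}
Stable sufficiency follows from Lemma~\ref{form}, as in (\ref{KV}).

Now let $\mathbf V$ be a strict triple. Write $D_{ij}=e^{-i\psi_{ij}}$ with
$\psi$ small, and let $\theta_a$ be the signed sum of the $\psi_{ij}$ along
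$z_a$. Then $x=i\theta+O(\|\theta\|^2)$. By Lemma~\ref{form}, each coefficient
of $u$ in $\hat{\mathbf V}$ is a combination over $\mathcal P$ of products
$x_bx_c$. Therefore
\begin{equation}
\hat{\mathbf V}=\big[Q(\theta)+O(\|\psi\|\,\|\theta\|^2)\big]u ,
\label{quad}
\end{equation}
where $Q$ is a $3\times4$ matrix of \emph{real} quadratic forms. Append the row
$\theta^T$ to $Q(\theta)$ and call the determinant $\Delta(\theta)$. It is a
real homogeneous polynomial of degree seven, possibly zero.

Put $L_{ij}=L(1+e_{ij})$ and $k=(0,1,1,1)$. Then $(\ell_a)=L(k+\tilde e)$, where
$\tilde e=O(\mu)$ is not proportional to $k$. We claim that at some frequency
below $2/L$ we have $\psi=O(\mu)$, $\theta\ne0$, and a real unit vector $y$ with
\begin{equation}
Q(\theta)y=O(\mu\|\theta\|^2),\qquad \theta^Ty=O(\mu\|\theta\|).
\label{claim}
\end{equation}
There are two cases.
\begin{itemize}
\item If $\Delta(k)=0$, choose $y$ with $Q(k)y=0$ and $k^Ty=0$. At
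$\omega=\mu/L$ we have $\theta=\mu(k+\tilde e)$, which gives (\ref{claim}).
\item If $\Delta(k)\ne0$, then $\Delta(\kappa k+\tilde e)$ has degree seven in
$\kappa$, and so has a real root. The root is $O(\mu)$, because $\Delta$ has no
zeros in a cone about $\pm k$ apart from the origin. At
$\omega L=2\pi/(1-\kappa)$ we may take $\psi_{ij}=\omega L(\kappa+e_{ij})$. Then
$\theta=\omega L(\kappa k+\tilde e)\ne0$ and $\Delta(\theta)=0$. So there is a
$y$ for which both quantities in (\ref{claim}) are zero.
\end{itemize}
Choose $\eta$ so that $u=y$. Equations (\ref{quad}) and (\ref{claim}) give
$\|\hat{\mathbf V}\|=O(\mu\|\theta\|^2)$. For small $\mu$, (\ref{Mnorm}) and
(\ref{claim}) give $\|\hat{\mathbf M}\|\ge\|\theta\|^2/2$. The implied constants
depend only on $\mathbf V$, and the bound on the filter follows.\epf

\section{Using the Data Product}

\subsection{Converting to Other Variables}

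A product in the format of \cite{TLA} would store $\mathbf N$ as its
observables. Its response is $\hat{\mathbf N}$ applied to the one-way responses.
Its noise matrix is $\hat{\mathbf N}S\hat{\mathbf N}^\dagger$, where $S$ is the
spectral matrix of the secondary noise in the links and $\hat{\mathbf N}$ is
read as a $3\times6$ matrix. If $S\ge s_0I$, then by (\ref{lower}) every
eigenvalue of this matrix is at least $s_0\delta^2\min(1,\delta^2)/5$.

Conversion needs only the light travel times. Put $P=x_0+\sum_{b\ge1}|x_b|^2$ and
$q=u_0+\sum_{b\ge1}\bar x_bu_b$, so that $\hat N_a=Pu_a-x_aq$. For $\hat V$ as
in (\ref{free}) we have $\sum_{a\ge1}(p_a-p_0\bar x_a)x_a=-p_0P$, and therefore
\begin{equation}
\hat V=\sum_{a=1}^3\frac{p_a-p_0\bar x_a}{P}\,\hat N_a .
\label{filter}
\end{equation}
Since $\mathrm{Re}\,P\ge\delta^2/2$, the denominator vanishes only at
resonances. Elsewhere the filter is unique by Theorem~\ref{main}(c), so its norm
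is at most $K_V$ for second-generation $V$.

The gain is modest for the second-generation Michelson variable. Its two round
trips are $A=D_{12}D_{21}=z_1z_0^{-1}z_2$ and $B=D_{13}D_{31}=z_3z_2$, and up to
sign
\begin{equation}
\hat X=(1-AB)\big[(1-A)\eta[B]-(1-B)\eta[A]\big].
\label{mich}
\end{equation}
By (\ref{fox}), the bracket is a sum of $C_{02}$, $C_{03}$, $C_{12}$, $C_{13}$
and $C_{23}$ with coefficients of modulus one. Also $|1-AB|\le2$ and
$|1-AB|\le|x_0|+|x_1|+2|x_2|+|x_3|\le\sqrt7\,\delta$. In the notation of
Lemma~\ref{power},
\begin{equation}
|\hat X|\le\sqrt8\,\|\mathbf e\|+\sqrt{21\,\delta^2\beta}
\le\sqrt{29}\,\|\hat{\mathbf N}\| .
\end{equation}
Thus $X$ is recovered with gain below $5.4$, at all frequencies and for all arm
lengths.

Conversion in the other direction fails. Each of the following triples loses
rank at a frequency that is not a resonance, so that no filter recovers
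$\mathbf N$ there.
\begin{itemize}
\item \emph{Michelson.} By (\ref{mich}), $\hat X$ vanishes whenever $AB=1$. This
first happens near $1/(4L)$.
\item \emph{Hybrid Relay.} For equal arms its $T$ channel vanishes at $1/(8L)$
\cite{W1}.
\item \emph{PD4L.} Take an isosceles constellation, with $D_{23}=D_{32}=a$ and
the other four factors equal to $b$. Summing along the path in Eq.~(7) of
\cite{W2} gives, up to an overall delay,
\begin{multline}
(1-a)\Big\{(1+a)\Big[\eta_{12}-\eta_{13}
+\frac{a^2}{b}(\eta_{31}-\eta_{21})\Big]\\
+\Big(\frac{a^2}{b}+b\Big)(\eta_{23}-\eta_{32})\Big\}.
\end{multline}
This vanishes at $f=1/L_{23}$. There $z_2=b^2\ne1$ whenever $L_{12}$ differs
slightly from $L_{23}$.
\end{itemize}

\subsection{Allowing for Flexing}

Laser cancellation was proved above for moving spacecraft, but recovery was
stated for frozen delays. The frozen approximation can be removed at a small
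cost. Norms of time series are now $L^2$ norms.

\begin{theorem}\label{flex}
Let $V$ be second generation, with $K_V$ as in (\ref{KV}). There is a constant
$C$, depending only on $V$, with the following property. For any $C^1$ delays
with $0<L_{ij}(t)\le L_*$ and $|\dot L_{ij}|\le v\le1/2$, there is a linear
operator $R$ of norm at most $K_V(1+Cv)$ such that
\begin{equation}
\|Vh-R\,\mathbf Nh\|\le C\sqrt v\,L_*\|\dot h\|
\label{flexbound}
\end{equation}
for all link data $h$ with $h,\dot h\in L^2$.
\end{theorem}

For LISA $v\approx3\times10^{-8}$. Laser noise adds to the left side only the
residual of $V$ itself and $R$ applied to the residual of $\mathbf N$.
\medskip

\pf The constant $C$ may change from line to line. Call a variable
$W=\sum c_kw_k\eta_{e_k}$ \emph{balanced} if its coefficients on each link sum
to zero. Then $Wh(t)=\sum_e\int\gamma_e(t,s)\dot h_e(s)\,ds$, where
\[
\gamma_e(t,s)=\sum_{k:\,e_k=e}c_k\,\Theta\big(t_{w_k}(t)-s\big)
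\]
and $\Theta$ is the unit step. This kernel is bounded and vanishes for
$|t-s|>CL_*$. So $\|Wh\|^2$ is a quadratic form in $\dot h$ with kernel
\[
\Gamma_{ee'}(s,s')=\int\gamma_e(t,s)\,\gamma_{e'}(t,s')\,dt ,
\]
which vanishes for $|s-s'|>CL_*$.

Freezing the delays at time $s$ moves each of the finitely many steps in this
integrand by $O(vL_*)$. It therefore changes $\Gamma$ by $O(vL_*)$. For fixed
delays the kernel is a continuous function of $s-s'$, and its Fourier transform
is the matrix of the Hermitian form $|\hat W|^2/\omega^2$. Suppose that balanced
variables satisfy an identity $\sum_j\pm|\hat W_j|^2=0$. Their frozen kernels
then cancel, leaving a kernel of size $O(vL_*)$ on a strip of width $O(L_*)$.
Schur's test gives
\begin{equation}
\Big|\sum_j\pm\|W_jh\|^2\Big|\le CvL_*^2\|\dot h\|^2 .
\label{transfer}
\end{equation}

Fix any order of the delays in each monomial of the $g_k$ and $G_k$, so that
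they become operators and variables. Put $\tilde V=\sum g_kG_k$. The variables
$V$, $\tilde V$, $N_a$ and $G_k$ are balanced, since their transfer functions
vanish at $\omega=0$. Applying (\ref{transfer}) to $V-\tilde V$, whose transfer
function is zero, gives $\|Vh-\tilde Vh\|\le C\sqrt vL_*\|\dot h\|$.

Each word that occurs has operator norm at most $1+Cv$. With $K'=K_V(1+Cv)$,
applying (\ref{transfer}) to (\ref{identity}) gives
\begin{align*}
\|\tilde Vh\|^2&\le K'^2\sum_k\|G_kh\|^2\\
&\le K'^2\big(\|\mathbf Nh\|^2+CvL_*^2\|\dot h\|^2\big).
\end{align*}
We finish with Douglas's factorization argument \cite{Doug}. The map
$(\mathbf Nh,\sqrt{Cv}\,L_*\dot h)\mapsto\tilde Vh$ is well defined, linear and
of norm at most $K'$. Extend it to the closure of its domain by continuity, and
by zero on the orthogonal complement. Its two blocks $R$ and $R'$ have norm at
most $K'$, and $\tilde Vh-R\,\mathbf Nh=\sqrt{Cv}\,L_*R'\dot h$. This gives
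(\ref{flexbound}).\epf

\section{Conclusions}

The sufficiency that \cite{TLA} asked of a LISA data product can be achieved in
a strong form. Three variables of span $4L$ reproduce every second-generation
variable with uniformly bounded gain, and they lose rank only where all such
variables vanish. No list with fewer members or a shorter span does this. If the
stored variables must cancel laser noise for six independent rates, exactly four
are needed for that class.

The results have limits. For exactly equal arms $\mathbf N$ has the same nulls
and span as PD4L, and its advantage appears when the arms differ. For nearly
equal arms its transfer function still dips deeply near multiples of $1/L$,
although by Theorem~\ref{main}(d) no second-generation variable does better
there by more than a fixed factor. The lower bounds concern finite combinations
with constant coefficients. We have not treated clock noise, ranging errors or
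interpolation errors, and we report no simulations.

\end{document}
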